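\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\medskip}
\def\ep{\varepsilon}
\def\ex{{\rm e}}
\def\br{{\bf r}}
\def\bp{{\bf p}}
\def\bn{{\bf n}}
\def\bs{{\bf s}}
\def\bL{{\bf L}}
\def\bC{{\bf C}}
\def\bl{\boldsymbol{\ell}}
\def\bla{\boldsymbol{\lambda}}
\def\bLa{\boldsymbol{\Lambda}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\cU{{\cal U}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Circularization of Generic Black Hole Binaries:\\
Spin, Parity, and Eccentricity to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-spin coupling keeps the separation of a precessing black hole pair from
being constant. Whether it also keeps the pair from circularizing has been
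disputed. Numerical integrations suggested that it does not, orbit-averaged
equations predicted a residual eccentricity, and that residual was recently
shown to cancel at second post-Newtonian (PN) order. We settle the question
for local PN equations of motion of any order: parity forbids a source of
eccentricity. We prove that exact weak-field solutions of the unaveraged
equations follow Peters' law, for any masses and spins and for eccentricities
up to and beyond the parabolic value. However long the inspiral, the relative
error is of the order of the orbital velocity and the additive error is smaller
than every power of it. Every such orbit either arrived from infinity after
finitely many revolutions or is a quasi-spherical inspiral, which to all orders
has no power at the radial frequency. For unequal masses there is exactly one
quasi-spherical inspiral for each large orbital angular momentum and each pair
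of spin directions, and the distance from this family obeys Peters' law with no
additive error.
\end{abstract}
\maketitle

\section{Introduction}

Gravitational radiation removes eccentricity from a binary. For point masses,
at leading order and after an average over the orbit, Peters \cite{Peters}
found that the eccentricity $e$ and the semilatus rectum $\rho$ are related by
\begin{equation}
G(e)\equiv e\left(1+\frac{121}{304}e^2\right)^{145/242}\propto\rho^{19/12}.
\label{Peters}
\end{equation}
This law is the reason that long-lived binaries are modeled as quasi-circular.
Misaligned spins complicate it, because the spin-spin (SS) force varies around
the orbit and continually drives radial motion \cite{Kidder,RBK,Buonanno}.
Levin, McWilliams and Contreras \cite{LMC} assembled Hamiltonian
post-Newtonian (PN) equations with spin-orbit (SO), SS and dissipative terms.
In numerical examples they found the driven motion to be small, and they
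concluded that spinning pairs tend to quasi-spherical orbits. Here we turn that
conclusion into a theorem, for their equations and for local extensions of them
to any order.

We take up four questions: (1) Can spins sustain a residual eccentricity at
some PN order? (2) Does Eq.~(\ref{Peters}) describe exact solutions over a
whole inspiral? (3) What singles out a quasi-spherical inspiral, given that its
radius oscillates? (4) Is such an inspiral unique?

The first question has received conflicting answers. Klein and Jetzer
\cite{KJ} and Klein {\it et al.}\ \cite{Klein} obtained a 2PN eccentricity floor
of order $1/\rho$, which entered evolution studies and waveform models
\cite{Phukon,MPSB}. Morras \cite{Morras} has just shown that its source cancels
against the radiation-reaction torque on the spins \cite{WangWill,Maia}. That
result is the closest to ours. It is an explicit, orbit-averaged calculation at
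2PN order, and it leaves room for a floor at higher orders. We show that a
symmetry forces the source to vanish at every order. The idea that a reflection
protects circular orbits is due to Ryan \cite{Ryan} and to Kennefick and Ori
\cite{KO}, who treated a test mass in Kerr spacetime in the adiabatic limit.
Reference~\cite{KJ} also noted that the leading SS oscillation repeats every half
orbit. Our version covers comparable masses, two precessing spins, and all
orders in radiation reaction.

The second question concerns error control. Averaging transformations are
widely used for inspirals \cite{LW,Will,Fumagalli,Lynch}, and their formal
theory to all orders is classical \cite{Kruskal}. Kristiansen and Ortega
\cite{KrO} used normal forms to prove circularization in a family of damped
Kepler problems without spin. In our problem the spin couplings are larger than
the damping, the spin motion need not be integrable, and the number of orbits is
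unbounded. Theorem~\ref{T1} gives an error bound that is independent of the
length of the inspiral and does not require the spin motion to be solved.

The third question arises because neither a constant radius nor a vanishing
osculating eccentricity \cite{LW,Will} is available as a definition. We use the
past of the orbit, as Walker and Will \cite{WW} did for the damped Kepler
problem without spins. An inspiral is quasi-spherical if it has already made
infinitely many revolutions. Theorem~\ref{T2} shows that such inspirals exist
for all spin directions and that every other orbit came in as an unbound one.

The fourth question matters whenever one speaks of {\it the} zero-eccentricity
orbit with given spins. Theorem~\ref{T3} proves uniqueness for unequal masses.

In \S\ref{sec:dyn} we remove the orbital phase from the equations and derive
the selection rule. The inspirals are classified in \S\ref{sec:census}. The
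limits of the results are set out in \S\ref{sec:valid}, and \S\ref{sec:sum}
returns to the four questions. Appendix~\ref{app:eom} contains the explicit
calculations, Appendix~\ref{app:av} the averaging lemma, and
Appendix~\ref{app:uniq} the uniqueness proof.

\section{Dynamics Without the Orbital Phase}
\label{sec:dyn}

We use geometric units with $m_1+m_2=1$ and $\eta=m_1m_2>0$. The separation is
$\br=r\bn$, the momentum per unit reduced mass is $\bp$, and $p_r=\bn\cdot\bp$.
With $\bL=\br\times\bp=L\bl$ and $\bla=\bl\times\bn$, the triad
$(\bn,\bla,\bl)$ is the orbital frame. Let $\bs_a$ be the spin of body $a$
divided by its mass, and $\bs=\bs_1+\bs_2$. The Hamiltonian is
\begin{equation}
H=\frac{\bp^2}{2}-\frac1r+H_{1PN}+H_{2PN}+\sum_a\gamma_a\,\bL\cdot\bs_a
+\frac{3(\bs\cdot\bn)^2-\bs^2}{2r^3}+H_{\rm hi}.
\label{H}
\end{equation}
The usual terms $H_{1PN}$ and $H_{2PN}$ are listed in Ref.~\cite{LMC}. They and
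the $\gamma_a$ depend only on $(r,p_r,L)$, and $\gamma_a=(3+m_a)/(2r^3)$ up to an
optional relative 1PN correction. The last piece is any finite sum of terms of
3PN or higher order. The equations of motion are
\begin{align}
\dot\br&=\frac{\partial H}{\partial\bp}+\dots,\qquad
\dot\bs_a=(1-m_a)\frac{\partial H}{\partial\bs_a}\times\bs_a+\dots,\nonumber\\
\dot\bp&=-\frac{\partial H}{\partial\br}
+\frac{8\eta}{5r^3}\left[\left(\frac{17}{3r}+3\bp^2\right)p_r\bn
-\left(\frac3r+\bp^2\right)\bp\right]+\dots,
\label{eom}
\end{align}
where the dots are finitely many further terms of 3PN or higher order,
dissipative or not.

We make three assumptions. The equations have the polynomial form (\ref{form})
of Appendix~\ref{app:eom}, where the counting of orders is made precise. They
are covariant, term by term, under rotations and under parity,
$(\br,\bp,\bs_a)\to(-\br,-\bp,\bs_a)$. Finally, $H$ is invariant under time
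reversal. The Hamiltonian system of Ref.~\cite{LMC}, with all of its dissipative
terms, meets these assumptions. The values of the higher-order coefficients will
play no role.

\subsection{The orbital frame}

Define the osculating variables
\begin{gather}
\ep=\ex^{\tau}=\frac1L,\qquad u=\frac{L^2}{r},\qquad w=Lp_r,\qquad z=u-1-iw,
\nonumber\\
\sigma_a=\bs_a\cdot(\bn+i\bla),\qquad x_a=\bs_a\cdot\bl .
\end{gather}
They fix the state up to a rigid rotation. The PN velocity parameter is $\ep$,
the osculating eccentricity is $|z|$, and each $(\sigma_a,x_a)$ lies on a fixed
sphere. A prime will denote $d/d\phi$, where $d\phi=L\,dt/r^2$.

We work where $|z|\le4$ and $\ep$ is small. A smooth function or vector field is
$O_m$ if it, and each of its derivatives with respect to $\tau$, $z$ and the
spins, is bounded by a constant times $\ep^m$. It is {\it flat} if it is $O_m$
for every $m$. The ordinary symbol $O(\cdot)$ bounds size only. Constants may
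depend on the equations, the masses and the spin magnitudes, but never on the
solution. An estimate containing $N$ holds for every $N$, with a constant that
depends on $N$.

Appendix~\ref{app:eom} shows that Eqs.~(\ref{eom}) become an autonomous system
in $\phi$ with vector field
\begin{equation}
X=X_0+O_2 .
\end{equation}
The Kepler part $X_0$ generates the rotation
\begin{equation}
R_\theta:\ (z,\sigma_1,\sigma_2)\mapsto\ex^{-i\theta}(z,\sigma_1,\sigma_2)
\end{equation}
at fixed $\tau$ and $x_a$. The components of $X$ are polynomials, so $X$ is
regular at $z=0$, at $|z|=1$, and at $u=0$. A physical orbit is an arc of a
solution on which $u>0$. A zero of $u$ corresponds to $r=\infty$.

Parity reverses $\bn$ and $\bla$ and preserves $\bl$ and the spins. It therefore
acts as
\begin{equation}
P:\ (z,\sigma_1,\sigma_2)\mapsto(z,-\sigma_1,-\sigma_2),
\end{equation}
and $X$ is invariant under $P$.

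\subsection{The selection rule}

By Lemma~\ref{L} of Appendix~\ref{app:av}, there are {\it mean variables}
$(\bar\tau,\bar z,\bar\sigma_a,\bar x_a)$, which differ from the osculating ones
by $O_2$ and transform in the same way under $P$, such that for $|\bar z|\le3$
\begin{equation}
X=\bar X+\text{flat},\qquad \bar X=X_0+Q,\qquad Q=O_2 .
\label{nf}
\end{equation}
Here $\bar X$ is invariant under both $P$ and $R_\theta$, which now act on the
mean variables. We write $b=(\bar\tau,\bar\sigma_a,\bar x_a)$ for all the mean
variables other than $\bar z$.

Parity followed by half a revolution is the map
\begin{equation}
R_\pi P:\ (b,\bar z)\mapsto(b,-\bar z).
\label{rule}
\end{equation}
Consequently {\it the $\bar z$ component of $\bar X$ is odd in $\bar z$, and
all other components are even}. In particular the surface $\bar z=0$ is invariant
under $\bar X$. No force or torque that respects parity can source eccentricity
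at any order, alone or in combination with others.

To measure the distance from this surface we use $\cE=1+2HL^2$, which equals
$|z|^2$ for Kepler motion. Write $\cE$ in mean variables, let $\bar\cE$ be its
average over $R_\theta$, and define the mean eccentricity and semilatus rectum by
\begin{equation}
e^2=\bar\cE(b,\bar z)-\bar\cE(b,0),\qquad \rho=\bar\ep^{\,-2}=\ex^{-2\bar\tau}.
\end{equation}
The function $e^2-|\bar z|^2$ is $O_2$, is even in $\bar z$, and vanishes at
$\bar z=0$. Taylor's theorem gives $e^2=|\bar z|^2[1+O(\ep^2)]$. At the end of
Appendix~\ref{app:av} we find
\begin{align}
\bar X\bar\tau&=\tfrac45\eta\,\bar\ep^{\,5}(8+7e^2)+O_6,\label{taubar}\\
\bar Xe^2&=-\tfrac{2}{15}\eta\,\bar\ep^{\,5}e^2(304+121e^2)+O_6 .\label{ebar}
\end{align}
As it stands, the remainder in Eq.~(\ref{ebar}) could support a floor. By the
selection rule, however, it too is even in $\bar z$ and vanishes at $\bar z=0$.
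It is therefore $O(\ep^6e^2)$, and
\begin{equation}
\bar Xe^2=-\tfrac{2}{15}\eta\,\bar\ep^{\,5}e^2(304+121e^2)\,[1+O(\ep)]
\label{key}
\end{equation}
uniformly down to $e=0$.

\section{Census of Inspirals}
\label{sec:census}

Let $\cU$ be the region $\rho\ge\rho_0$, $e\le2$, with $\rho_0$ a sufficiently
large constant. It contains every state with $L$ large enough and osculating
eccentricity at most $3/2$.

\subsection{Eccentric}

\begin{theorem}\label{T1}
For any masses and spins, a solution of $X$ that starts in $\cU$ stays there,
with $\rho$ strictly decreasing, until $\rho=\rho_0$. At any two instants with
$\rho_1\ge\rho_2\ge\rho_0$,
\begin{equation}
G(e_2)=G(e_1)\left(\frac{\rho_2}{\rho_1}\right)^{19/12}
\left[1+O(\rho_2^{-1/2})\right]+O(\rho_2^{-N})
\label{main}
\end{equation}
for every $N$. The constants are independent of $\rho_1$, of $e_1$, and of the
spin directions.
\end{theorem}

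\begin{pf}
By Eqs.~(\ref{nf}), (\ref{taubar}) and (\ref{key}), $\bar\tau'$ is positive and
comparable to $\ep^5$ in $\cU$, and $e'<0$ where $e=2$. This proves the first
statement. The gradient of $e^2$ is $O(e)$. Hence $e$ is Lipschitz, and the flat
part of $X$ contributes $O(\ep^Ne)$ to $(e^2)'$. Almost everywhere along the
solution,
\begin{equation}
\frac{de}{d\bar\tau}=-\frac{e\,(304+121e^2)}{12(8+7e^2)}\,[1+O(\ep)]+O(\ep^N).
\label{dedtau}
\end{equation}
Now $d\ln G/d\ln e=38(8+7e^2)/(304+121e^2)$, so $K=\bar\ep^{\,19/6}G(e)$ obeys
\begin{equation}
\left|\frac{dK}{d\bar\tau}\right|\le C\bar\ep K+C_N\bar\ep^{\,N}.
\end{equation}
We have $\int\bar\ep^{\,n}d\bar\tau\le\bar\ep_2^{\,n}/n$ however early the
integral starts. Gronwall's inequality then gives
$|K_2-K_1|\le C\bar\ep_2K_1+C_N\bar\ep_2^{\,N}$ with new constants. Divide by
$\bar\ep_2^{\,19/6}$.
\end{pf}

Since $G(1)<1.223$, any orbit with $e_1\le1$ satisfies, for $\rho_0$ large,
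\begin{equation}
e_2\le1.23\,(\rho_2/\rho_1)^{19/12}+O(\rho_2^{-N}).
\end{equation}
This excludes a floor at any power of $1/\rho$.

A physical orbit follows the solution of $X$ unless the bodies escape to $u=0$.
There is a constant $C$ with $|z|\le e+C\bar\ep^{\,2}$ in $\cU$, and the right
side decreases while $e\ge1/2$. If it is initially below one, the bodies never
escape.

\subsection{Quasi-spherical}

We call a physical orbit through a point of $\cU$ {\it quasi-spherical} if
$\phi$ is unbounded below on it. No definition of eccentricity enters this
condition.

\begin{theorem}\label{T2}
For any masses and spins, an orbit through a point of $\cU$ either came in from
$r=\infty$ in finitely many revolutions or is quasi-spherical. In the second
case $e=O(\rho^{-N})$ for every $N$, for as long as $\rho\ge\rho_0$. For each
sufficiently large $L$ and any spin directions in the orbital frame, at least
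one choice of $(r,p_r)$ gives a quasi-spherical inspiral.
\end{theorem}

\begin{pf}
Follow the solution of $X$ backward. Suppose that it reaches $e=2$ at $\phi_*$.
On $[\phi_*-2\pi,\phi_*]$ we have
$z=z(\phi_*)\ex^{-i(\phi-\phi_*)}+O(\ep^2)$ with $|z(\phi_*)|=2+O(\ep^2)$, so
$u=1+\Re z$ takes negative values. The physical arc therefore begins at a zero
of $u$ at finite $\phi$.

Otherwise the solution stays in $\cU$ for all earlier $\phi$, and
$\rho\to\infty$ in the past by Eq.~(\ref{taubar}). Letting $\rho_1\to\infty$ in
Eq.~(\ref{main}) gives $e=O(\rho^{-N})$. Then $u=1+O(\ep^2)>0$ throughout, and
the orbit is quasi-spherical.

For existence, fix $(\tau,\sigma_a,x_a)$. Since $e^2-|z|^2=O_2$, the values of
$z$ with $e\le2$ form a convex disk around the origin. Suppose that every one of
these states reaches $e=2$ when followed backward. Because $e'<0$ there, the
exit point depends continuously on $z$, and on the boundary of the disk it is
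the starting point. The phase of $z$ at exit then maps the disk continuously to
a circle, with degree one on the boundary. No such map exists.
\end{pf}

The absence of eccentricity can also be stated without mean variables. In
simulations, eccentricity is told apart from SS oscillations by its frequency
\cite{Buonanno}. With respect to $\phi$, the radial frequency is $1+O(\ep^2)$.

\begin{corollary}\label{C1}
Let $f=O_0$ be a parity-invariant observable, such as $1/r$, and let $\chi$ be a
smooth window supported in $[-1,1]$. On a quasi-spherical inspiral, let $\ep$ be
evaluated at $\phi_c$, and let $\ep^{-1}\le T\le\ep^{-4}$, with the orbit in
$\cU$ for $|\phi-\phi_c|\le T$. Then, for $1/2\le\nu\le3/2$,
\begin{equation}
\frac1T\int\chi\left(\frac{\phi-\phi_c}{T}\right)f\,\ex^{i\nu\phi}\,d\phi
=O(\ep^N).
\end{equation}
\end{corollary}

\begin{pf}
The relative change of $\ep$ across the window is small. Up to $O(\ep^N)$ we may
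replace $f$ by $f(b,0)=\sum_kf_k$, where $X_0f_k=-ikf_k$. On $\bar z=0$ the maps
$P$ and $R_\pi$ agree, so only even $k$ occur and $|\nu-k|\ge1/2$. The $j$th
derivative of $\ex^{ik\phi}f_k$ along the orbit is
$\ex^{ik\phi}(Q^jf_k+\text{flat})=O(\ep^{2j})$, with constants summable in $k$
because $f$ is smooth. Each integration by parts thus gains a factor
$O(T^{-1}+\ep^2)=O(\ep)$.
\end{pf}

On a general orbit, by contrast, $u=u(b,0)+\Re\bar z+O(\ep^2e)$, so $e$ measures
the oscillation at the radial frequency.

The even harmonics do not vanish. Appendix~\ref{app:eom} shows that on every
quasi-spherical inspiral
\begin{equation}
\dot r=-\frac{(\bs\cdot\bn)(\bs\cdot\bla)}{r^{5/2}}-\frac{64\eta}{5r^3}
+O(r^{-7/2}).
\label{rdot}
\end{equation}
The two terms are the known SS oscillation \cite{RBK,KJ,Buonanno} and the known
decay rate \cite{Peters}. What we add is the uniform remainder for exact
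solutions. If $s_\perp$ is the length of the in-plane part of $\bs$, the
amplitudes balance at $r=(128\eta/5)^2/s_\perp^4$, and the oscillation dominates
outside this radius. For the initial spins of the equal-mass example in
Ref.~\cite{LMC} the balance lies beyond $r=160$, which is consistent with the
monotonic decay reported there from $r=50$.

\subsection{Unequal masses}

The small additive term in Eq.~(\ref{main}) allows for the difference between
the surface $\bar z=0$ and the true quasi-spherical states. For unequal masses
it can be removed.

\begin{theorem}\label{T3}
Let $m_1\ne m_2$ and let $\rho_0$ be sufficiently large.

(i) The quasi-spherical states in $\cU$ form an invariant graph
$\bar z=\zeta(b)$. Both $\zeta$ and its local Lipschitz constant are $O(\ep^N)$.
The choice of $(r,p_r)$ in Theorem~\ref{T2} is unique in $\cU$.

(ii) Let $e_*$ be the function $e$ evaluated at $(b,\bar z-\zeta(b))$. It
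vanishes exactly on quasi-spherical inspirals, and every solution in $\cU$ obeys
\begin{equation}
G(e_{*2})=G(e_{*1})\left(\frac{\rho_2}{\rho_1}\right)^{19/12}
\left[1+O(\rho_2^{-1/2})\right].
\end{equation}

(iii) On each quasi-spherical inspiral, $\bs_a\cdot\bl$ has a limit in the
infinite past and differs from it by $O(r^{-1/2})$.
\end{theorem}

The proof is in Appendix~\ref{app:uniq}. The difficulty is that the attraction
toward $\bar z=0$ has rate $\ep^5$, while the spins interact at the much larger
rate $\ep^3$. For unequal masses the two spins precess at different rates, and a
second averaging shows that neighboring spin motions separate only as a power of
$\rho$. Part (iii) establishes, for the unaveraged equations, the existence of
the tilts at infinite separation that are used in precession-averaged
evolutions \cite{Gerosa}.

\section{Domain of validity for the theorems}
\label{sec:valid}

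The theorems are statements about PN equations of motion. They do not estimate
the difference between those equations and general relativity. We have not
computed $\rho_0$, which depends on the masses and on the truncation, and we
make no claim about the region $r\sim10$ where Ref.~\cite{LMC} finds that the
expansion fails. Uniqueness for equal masses is left open.

Beyond 3.5PN order, general relativity supplies logarithmic and hereditary
terms. Our proofs use only that the further terms in $X$ are $O_6$ and
$P$-invariant. A $P$-invariant term such as $\ep^8\ln\ep$ times a smooth
function is therefore allowed. A tail integral evaluated on the osculating
ellipse is defined only for $|z|<1$. For smooth terms of that kind, replace the
bound $e\le2$ by $e\le e_{\max}<1$, and call an orbit quasi-spherical if it lies
in $\cU$ throughout its past. Everything except the statement about arrival from
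infinity then holds with the same proofs.

We have not treated fully nonlocal equations to all orders, nor the changes of
mass and spin magnitude due to horizon absorption. We can, however, bound the
effect of a neglected force by its size. Add to $X$ any term that is $O(\ep^m)$
along the orbit, with $m\ge6$, whether or not it is local or parity invariant.
It adds $O(\ep^{m-5})$ to Eq.~(\ref{dedtau}), so Eq.~(\ref{main}) survives with
additive error $O(\rho_2^{-(m-5)/2})$.

The parity assumption cannot be dropped. Add to $\dot\bp$ a thrust
$\alpha\bs_1/r^k$ along one spin, with $\alpha\ne0$ and $k\ge5$, and put
$m=2k-4$. By Eqs.~(\ref{frame}), at $z=0$ it contributes
$\frac i2\alpha\ep^m(\sigma_1^*-3\sigma_1)$ to $z'$. Lemma~\ref{L}, applied
without $P$, gives
\begin{equation}
(\ex^{i\phi}\bar z)'=-\tfrac32i\alpha\,\bar\ep^{\,m}\ex^{i\phi}\bar\sigma_1
+O(\ep^2|\bar z|)+O(\ep^{m+2}).
\end{equation}
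Over an interval of length $c\,\ep^{-2}$, the factor $\ex^{i\phi}\bar\sigma_1$
changes by $O(c)$. Suppose that the in-plane spin is bounded away from zero, and
integrate with $c$ small. Then $|\bar z|$ exceeds a fixed multiple of $\ep^{m-2}$
somewhere in every such interval. This force does sustain an eccentricity.

\section{Summary}
\label{sec:sum}

For local PN equations of any finite order, in the weak field, our four
questions have the following answers.

\begin{itemize}
\item `Can spins sustain a residual eccentricity at some PN order?'

No. Parity combined with half a revolution reverses the mean eccentricity vector
and nothing else, so no source term can appear. The 2PN cancellation of
Ref.~\cite{Morras} must recur at each higher order, which gives a check on future
calculations.

\item `Does Peters' law describe exact solutions over a whole inspiral?'

Yes, with relative error $O(\rho^{-1/2})$ and an additive error below every power
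of $1/\rho$. The bound is uniform from circular to parabolic orbits and in the
initial separation.

\item `What singles out a quasi-spherical inspiral?'

It has made infinitely many revolutions. Such inspirals exist for all masses and
spin directions, and to all orders their separation contains only even harmonics
of the orbit.

\item `Is such an inspiral unique?'

For unequal masses it is fixed by $L$ and the spin directions. These inspirals
form an exactly invariant surface of codimension two, which attracts neighboring
orbits as $\rho^{19/12}$.
\end{itemize}

\appendix

\section{Equations of Motion in the Orbital Frame}
\label{app:eom}

We assume that the equations have the form
\begin{align}
\dot\br&=(1+A_1)\bp+\frac{B_1\bn}{r}+\frac{\bC_1}{r^2},\qquad
\dot\bs_a=\frac{{\bf D}_a\times\bs_a}{r^2},\nonumber\\
\dot\bp&=\frac{(A_2-1)\bn+B_2\bp}{r^2}+\frac{\bC_2}{r^3},
\label{form}
\end{align}
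where the coefficients, like $H$, are polynomials in $1/r$, $\bn$, $\bp$ and the
spins. Give $\bp$ weight one, $1/r$ weight two, and $\bn$ and the spins weight
zero. A term has order $m$, or $(m/2)$PN order, if it has weight $m$ in $A_i$,
$m-1$ in $B_i$ or ${\bf D}_a$, $m-3$ in $\bC_1$, or $m-2$ in $\bC_2$. The dots in
Eqs.~(\ref{eom}) have $m\ge6$. The Hamiltonian $H_{\rm hi}$ has weight at least
eight, so it contributes at $m\ge6$ to the orbital equations and at $m\ge5$ to
the spin equations.

Substitute $\bp=\ep(w\bn+u\bla)$, $1/r=\ep^2u$ and $d/d\phi=\ep r^2d/dt$. With
\begin{equation}
\bLa\equiv\ep\bL'=\ep(B_1+B_2)\bl+\ep^2(\bC_1\times\bp+\bn\times\bC_2),
\end{equation}
direct differentiation gives the exact equations
\begin{align}
\tau'&=-\bl\cdot\bLa,\qquad \bl'=\bLa-(\bl\cdot\bLa)\bl,\qquad
\bs_a'=\ep{\bf D}_a\times\bs_a,\nonumber\\
\bn'&=(1+A_1)\bla+\ep^3u\,[\bC_1-(\bn\cdot\bC_1)\bn],\nonumber\\
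u'&=-(1+A_1)w-2u\tau'-\ep uB_1-\ep^3u^2\,\bn\cdot\bC_1,\nonumber\\
w'&=(1+A_1)u-1-w\tau'+A_2+\ep wB_2+\ep^2u\,\bn\cdot\bC_2
+\ep^3u^2\,\bla\cdot\bC_1 .
\label{frame}
\end{align}
By rotational covariance these close on $(\tau,z,\sigma_a,x_a)$. The right sides
are polynomial in $\ep$, $u$, $w$ and the spin components, and a term of order
$m$ contributes $O_m$. At order zero, $z'=-iz$ and $\sigma_a'=-i\sigma_a$.

At order two, $\bl$ is fixed and each spin precesses about it. Thus
\begin{equation}
x_a'=O_3,\qquad \sigma_a'=-i(1+A_1-\omega_a\ep^2u)\sigma_a+O_3,
\label{spins}
\end{equation}
where $\omega_a=(1-m_a)(3+m_a)/2$. Note that $\omega_1-\omega_2=\frac32(m_2-m_1)$.

The spinless and SO terms of $H$ conserve $L$, and the full Hamiltonian flow
conserves $H$. With $\sigma=\sigma_1+\sigma_2$ and $q=u^2+w^2$, the SS force and
the leading reaction force give
\begin{align}
\tau'&=\tfrac32\ep^4u\,\Im\sigma^2+\tfrac85\eta\ep^5u(3u+q)+O_6,\label{tau}\\
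H'&=\tfrac85\eta\ep^7u\left[(\tfrac{17}{3}u+3q)w^2-(3u+q)q\right]+O_8 .
\end{align}
We also have
\begin{equation}
\cE=|z|^2+\ep^2h(z)+\ep^3u^3\sum_a(3+m_a)x_a+O_4,\qquad
\cE'=\frac{2H'}{\ep^2}+2(1-\cE)\tau',
\label{E}
\end{equation}
where the polynomial $h$ comes from $H_{1PN}$. Both $\tau'$ and $\cE'$ are $O_4$.

To average over $R_\theta$ in the osculating variables, put
$u=1+|z|\cos\theta$ and $w=|z|\sin\theta$. The function $u\,\Im\sigma^2$ contains
only harmonics one to three and averages to zero. The other averages are
\begin{gather}
\av{u(3u+q)}=4+\tfrac72|z|^2,\qquad
\av{uq(3u+q)}=4+\tfrac{33}{2}|z|^2+\tfrac92|z|^4,\nonumber\\
\av{uw^2(\tfrac{17}{3}u+3q)}=\tfrac{13}{3}|z|^2+\tfrac{71}{24}|z|^4 .
\end{gather}
They reproduce Peters' coefficients:
\begin{equation}
\av{\tau'}=\tfrac45\eta\ep^5(8+7|z|^2)+O_6,\qquad
\av{\cE'}=-\tfrac{2}{15}\eta\ep^5|z|^2(304+121|z|^2)+O_6 .
\label{avs}
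\end{equation}

We end with the derivation of Eq.~(\ref{rdot}), on which no other result
depends. Write the osculating variables as functions of the mean ones and set
$\bar z=0$, which costs $O(\ep^N)$ by Theorem~\ref{T2}. Averages are now taken
in the mean variables, and $\tilde f=f-\av f$. The functions $\tau$, $z$ and
$x_a$ contain only even harmonics, so $X_0$ and $X_0+i$ are invertible on their
oscillating parts. Moreover, $Q\tilde f$ is two orders smaller than $\tilde f$.

Equation~(\ref{spins}) gives $\tilde x_a=O_3$. Through order five, the equations
for $\tau$ and $z$ contain the $\sigma_a$ only in the SS force, and they contain
the $x_a$ only from order three on. Starting from $\tilde\tau,\tilde z=O_2$, we
therefore find $\tilde\tau,\tilde z=O_4$. Inserting this again gives, up to
$O_6$,
\begin{equation}
X_0\tilde\tau=\tfrac32\ep^4\Im\sigma^2,\qquad
X_0\tilde u=-\tilde w-3\ep^4\Im\sigma^2,\qquad
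X_0\tilde w=\tilde u+\tfrac94\ep^4\Re\sigma^2 .
\end{equation}
Since $X_0\sigma^2=-2i\sigma^2$, the solution has
$\tilde\tau=\frac34\ep^4\Re\sigma^2$ and $\tilde u=-\frac54\ep^4\Re\sigma^2$. The
oscillating part of $\ln r=-2\tau-\ln u$ is then $-\frac14\ep^4\Re\sigma^2+O_6$.

The average of the $z$ equation gives
$\av u=1+c_2\bar\ep^{\,2}+c_3(\bar x_a)\bar\ep^{\,3}+O_4$, with $c_2$ constant.
Hence $\bar X\av u=O_6$ by Eq.~(\ref{slow}) below. Equation~(\ref{tau}) gives
$\bar X\av\tau=\frac{32}{5}\eta\ep^5+O_6$. Altogether,
$(\ln r)'=-\frac12\ep^4\Im\sigma^2-\frac{64}{5}\eta\ep^5+O(\ep^6)$.
Equation~(\ref{rdot}) follows from $\dot r=\ep u(\ln r)'$ and $u=1+O(\ep^2)$.

\section{Averaging to All Orders: Including Dissipation}
\label{app:av}

The construction below is the classical one for a single fast phase
\cite{Kruskal}. We give it in full because the small parameter is itself a
dynamical variable and because we need to track symmetries.

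Let $Y$ generate a group of rotations of period $2\pi$ that fixes $\tau$, and let
$\av\cdot$ denote the average over it. All vector fields are required to be
invariant under a given group $\Gamma$ of rotations that fix $\tau$ and commute
with $Y$. Let $V_0$ commute with $Y$, and suppose that for some $k\ge0$ and all
$m$:
\begin{quote}
$(*)$ The map $U\mapsto[V_0,U]$ sends $O_m$ fields to $O_{m+k}$ fields, and it is
a bijection between those of zero average.
\end{quote}
Let $W=O_j$ with $j\ge1$. For small $\ep$, the time-one flow of $W$ exists on a
slightly smaller domain and differs from the identity by $O_j$. We write $T_WV$
for the pullback of $V$ by this map. Orders add under Lie brackets, so by
Taylor's formula $T_WV$ has the asymptotic series
$V+[W,V]+\frac12[W,[W,V]]+\dots$.

\begin{lemma}\label{L}
Let $V=V_0+O_{k+j}$ with $j\ge1$. There is a field $W=O_j$ of zero average,
unique up to flat terms, such that $T_WV=\cN(V)+\text{flat}$ with $\cN(V)$
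commuting with $Y$. If $F=O_m$ with $m\ge k+j$, then
\begin{equation}
\cN(V+F)=\cN(V)+\av F+O_{m+j}.
\label{stab}
\end{equation}
\end{lemma}

\begin{pf}
For $W=O_j$, $U=O_{m-k}$ and $F=O_m$ with $m\ge k+j$, the series gives
\begin{equation}
T_{W+U}(V+F)=T_WV+F-[V_0,U]+O_{m+j}.
\label{step}
\end{equation}
Indeed, every omitted term is $[U,V-V_0]$, or a bracket containing $F$, or a
multiple bracket with $V$ containing $U$. In the last case the innermost bracket
gains $k$ orders by $(*)$.

Start with $W=0$. If the oscillating part of $T_WV$ is $O_m$, add to $W$ the
zero-average $U$ for which $[V_0,U]$ equals that part. By Eq.~(\ref{step}) the
new oscillating part is $O_{m+j}$. This produces corrections $U_n=O_{nj}$. By
asymptotic summation (Ref.~\cite{Hormander}, Proposition 18.1.3), there are
cutoffs $\chi_n(\tau)$, equal to one for $\tau$ sufficiently negative, such that
the locally finite sum $W=\sum\chi_nU_n$ differs from $U_1+\dots+U_n$ by
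$O_{(n+1)j}$ for every $n$. This $W$ is $\Gamma$-invariant with zero average, and
the oscillating part of $T_WV$ is flat. Put $\cN(V)=\av{T_WV}$.

Now let $W+U$ be any generator with these properties for $V+F$, and suppose
$U=O_d$ with $d\ge j$. Apply Eq.~(\ref{step}) with $\min(m,d+k)$ in place of $m$
and take the oscillating part. By $(*)$, $U=O_{\min(m-k,\,d+j)}$. Repetition
gives $U=O_{m-k}$. For $F=0$ this is uniqueness. The average of Eq.~(\ref{step})
is Eq.~(\ref{stab}).
\end{pf}

Take $V=X$, $V_0=Y=X_0$, $k=0$, $j=2$ and $\Gamma=\{1,P\}$. Condition $(*)$ holds
because the zero-average solution of $[X_0,U]=F$ is
$U=(2\pi)^{-1}\int_0^{2\pi}\theta\,R_\theta^*F\,d\theta$. This proves
Eq.~(\ref{nf}), and Eq.~(\ref{stab}) gives $Q=\av{X-X_0}+O_4$. In particular,
$\bar X\bar x_a=O_3$ by Eq.~(\ref{spins}).

Next apply Eq.~(\ref{stab}) with $F=\tau'\partial_\tau=O_4$ and $V=X-F$. This $V$
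has no $\tau$ component, and the construction never creates one. So
$\bar X\bar\tau=\av{\tau'}+O_6$, which by Eq.~(\ref{avs}) is Eq.~(\ref{taubar}).

On $R_\theta$-invariant functions, $\bar X$ acts as $Q=O_2$. Together with
$\bar X\bar\tau=O_5$ and $\bar X\bar x_a=O_3$, this shows that for invariant $f$,
constant $c_2$ and smooth $c_3$,
\begin{equation}
f=c_2\bar\ep^{\,2}+c_3(\bar x_a)\bar\ep^{\,3}+O_4
\quad\Longrightarrow\quad \bar Xf=O_6 .
\label{slow}
\end{equation}
On $\bar z=0$ we have $z=O_2$, so by Eq.~(\ref{E}) the function $\bar\cE(b,0)$
has this form. Since $\bar X$ commutes with averaging, $\bar X\bar\cE$ is the
average of $\cE'$ in the mean variables, up to a flat term. As $\cE'=O_4$, that
average differs from the one in Eq.~(\ref{avs}) by $O_6$. Subtracting the two
results gives Eq.~(\ref{ebar}).

\section{Uniqueness for Unequal Masses}
\label{app:uniq}

{\it Averaging the relative precession.}
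Let $V$ be the restriction of $\bar X$ to $\bar z=0$, and let $Y$ generate
$\bar\sigma_1\mapsto\ex^{i\theta}\bar\sigma_1$. We drop the bars until the last
paragraph. By Eq.~(\ref{spins}),
\begin{equation}
V=V_0+O_3,\qquad V_0=(1+c\,\ep^2)X_0+\beta\ep^2Y,\qquad
\beta=\tfrac32(m_2-m_1)\ne0,
\end{equation}
with $c$ constant. For a field $U$ invariant under $R_\theta$,
\begin{equation}
[V_0,U]=\beta\ep^2[Y,U]-2\ep^2U^\tau(cX_0+\beta Y).
\end{equation}
On fields of zero average this is inverted uniquely by solving first for the
$\tau$ component $U^\tau$ and then for the rest. Lemma~\ref{L} thus applies with
$k=2$, $j=1$ and $\Gamma=\{R_\theta\}$. It changes $b$ by $O_1$, and the new field
is invariant under separate rotations of the two spins about $\bl$. With
$y=(\tau,x_1,x_2)$, it reads
\begin{equation}
y'=v(y),\qquad \sigma_a'=\mu_a(y)\sigma_a .
\label{torus}
\end{equation}
The functions $v$ and $\mu_a$ are smooth up to the poles of the spheres and
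inherit the order estimates of the field. This follows from Whitney's theorem
\cite{Whitney}: a smooth even function of a real variable is a smooth function of
its square, with each derivative controlled by finitely many derivatives of the
original.

We claim that
\begin{equation}
v=(\tfrac{32}{5}\eta\ep^5,0,0)+O_6,\qquad \mu_a=O_0,\qquad \Re\mu_a=O_6 .
\label{rates}
\end{equation}
Time reversal acts as $(z,\sigma_a)\mapsto(z^*,-\sigma_a^*)$ at fixed $y$. It
reverses $X_0$, $Y$, $V_0$, and the Hamiltonian part of $X$. It maps a
normalizing generator of a reversed field to another one. By the uniqueness in
Lemma~\ref{L}, it therefore reverses both successive normal forms of the
Hamiltonian part, up to flat terms. A field (\ref{torus}) that is reversed in this
way has $v=0$ and $\Re\mu_a=0$. The rest of $X$ is the leading reaction term plus
$O_6$. That term moves neither the frame nor the spins, and its average at $z=0$
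is $\frac{32}{5}\eta\ep^5\partial_\tau$. Two applications of Eq.~(\ref{stab})
with $m=5$ give Eq.~(\ref{rates}).

On a quasi-spherical inspiral we now have $dx_a/d\tau=O(\ep)$, which is
integrable as $\tau\to-\infty$. The present $x_a$ differ from the osculating ones
by $O(\ep)$. This proves part (iii).

\medskip
{\it Comparing two inspirals.}
In the present variables the exact equations are
\begin{equation}
y'=v(y)+f_y,\qquad \sigma_a'=\mu_a(y)\sigma_a+f_a,\qquad z'=M(b)z+f_z .
\end{equation}
Here $M=O_0$ is real-linear, and each $f$ is a flat term plus an $O_0$ term that
vanishes to second order at $z=0$. Wherever $z=O(\ep^N)$, the first derivatives of
the $f$'s are $O(\ep^N)$.

Take two quasi-spherical solutions on $\phi\le0$, denote their differences by
$\delta$, and suppose $|\delta\tau(0)|\le1$. Let $\epsilon_0$ be the value of
$\ep$ on the first at $\phi=0$. Since $(\ep^{-5})'=-32\eta[1+O(\ep)]$, on both
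solutions $\ep$ is comparable to
\begin{equation}
\epsilon(\phi)=(\epsilon_0^{-5}+|\phi|)^{-1/5}.
\end{equation}
Hence $d=|\delta b|+|\delta z|$ is bounded. For $N>5$ put
\begin{equation}
d_0=|\delta b(0)|,\qquad I_N=\int_{-\infty}^0\epsilon^N d\;d\phi<\infty .
\end{equation}

We have $\delta z'=M\delta z+O(\epsilon^Nd)$, with $M$ evaluated on the first
solution. The part of $e^2$ quadratic in $z$ is $|z|^2[1+O(\ep^2)]$. By the
quadratic part of Eq.~(\ref{key}), it decreases along solutions of $z'=Mz$. The
forward propagator of this linear equation is therefore uniformly bounded. Since
$\delta z\to0$ in the past, variation of constants gives
\begin{equation}
|\delta z(\phi)|\le C_NI_N .
\label{dz}
\end{equation}
By Eq.~(\ref{rates}) there is a $\kappa$, independent of $N$, such that almost
everywhere
\begin{align}
|\delta y'|&\le\tfrac15\kappa\epsilon^5|\delta y|+C_N\epsilon^Nd,\nonumber\\
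\bigl|\,|\delta\sigma_a|'\,\bigr|&\le\tfrac15\kappa\epsilon^5|\delta\sigma_a|
+C|\delta y|+C_N\epsilon^Nd .
\end{align}
Integrate backward from $\phi=0$, using
$\int_\phi^0\epsilon^5d\phi=5\ln(\epsilon_0/\epsilon)$ and
$|\phi|\le\epsilon^{-5}$. Gronwall's inequality gives first
$|\delta y|\le C_N\epsilon^{-\kappa}(d_0+I_N)$ and then, with Eq.~(\ref{dz}),
\begin{equation}
d\le C_N\epsilon^{-2\kappa-5}(d_0+I_N).
\end{equation}
For $N>2\kappa+10$ it follows that
$I_N\le C_N\epsilon_0^{N-2\kappa-10}(d_0+I_N)$. Fix one such $N$ and take
$\rho_0$ so large that this forces $I_N\le d_0$. Then
$d\le C\epsilon^{-2\kappa-5}d_0$. Inserting this in Eq.~(\ref{dz}), now with $N$
arbitrary, yields
\begin{equation}
|\delta z(0)|=O(\epsilon_0^N)\,|\delta b(0)| .
\label{lip}
\end{equation}

The disk argument of Theorem~\ref{T2} works equally well at fixed $b$, so there
is a quasi-spherical state over every $b$. Equation~(\ref{lip}) shows that there
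is only one and gives the Lipschitz bound. Both conclusions persist when the
$O_1$ change of $b$ is undone. Two states with the same osculating
$(\tau,\sigma_a,x_a)$ have $|\delta b|=O(\ep^2)|\delta z|$, so Eq.~(\ref{lip})
gives uniqueness in that form too. This proves part (i).

\medskip
{\it Removing the additive error.}
Return to the mean variables and put $\xi=\bar z-\zeta(b)$. Along any solution
$\xi$ is locally Lipschitz in $\phi$. At a point where it is differentiable,
compare the solution with the quasi-spherical one through the same $b$. The two
values of $b'$ differ by $O(|\xi|)$, so the two rates of change of $\zeta$ differ
by $O(\ep^N|\xi|)$. Since $\zeta=O(\ep^N)$ and $X-\bar X$ is flat,
\begin{align}
\xi'&=X^z(b,\zeta+\xi)-X^z(b,\zeta)+O(\ep^N|\xi|)
=\bar X^z(b,\xi)+O(\ep^N|\xi|),\nonumber\\
b'&=\bar X^b(b,\xi)+O(\ep^N).
\end{align}
At $(b,\xi)$, the derivatives of $e^2$ with respect to $b$ are $O(|\xi|^2)$ and
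those with respect to $\bar z$ are $O(|\xi|)$. Therefore
$(e_*^2)'=(\bar Xe^2)(b,\xi)+O(\ep^Ne_*^2)$. By Eq.~(\ref{key}), $e_*$ satisfies
Eq.~(\ref{dedtau}) without its last term. The proof of Theorem~\ref{T1} now gives
part (ii).

\end{document}
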